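# Integer State Counting and Saturation in Planck-Limited Ideal Quantum Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collier obtained Planck-scale corrections to the Fermi and Bose distributions by restricting the equiprobability of microstates. We show that this restriction is unnecessary and determine exactly how far the corrected formulas can hold. We construct finite-dimensional quantum systems whose ordinary Boltzmann counting gives these formulas, with explicit error bounds, for every rest mass below the Planck mass $M_*$. The agreement extends up to a critical occupation number $\nu(\varepsilon)$. No ideal gas with an integer number of states can follow the formulas further, and every such gas that follows them that far saturates at $\nu$. This fixes one distribution for all temperatures and chemical potentials. It obeys the third law, and the energy density is bounded in every state. The limit on the Bose condensate proposed by Collier does not follow from his weights, but a limit of this kind holds in the integer theory. For light bosons the condensate splits among many momentum states, with a mean mass of about $M_*\ln(M_*/m_0)$ in each.

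## 1 Introduction

Many approaches to quantum gravity suggest a smallest length, and with it a largest energy $E_*=M_*c^2$ of a single quantum (see the review [3]). Collier [1], [2] studied the thermodynamics that results if all quantum leaps obey $\Delta E\le E_*$. His central result is the mean occupation number

$$
\frac{1}{e^{-y}-\kappa},\qquad y=\frac{\mu-\varepsilon}{k_BT},\qquad 
\kappa=\begin{cases}+q&\text{bosons}\\-q&\text{fermions,}\end{cases}\qquad q=1-\frac{\varepsilon}{E_*}. \tag{1.1}
$$

The associated logarithm of the partition function per one-particle state is

$$
\phi(y)=-\frac1\kappa\ln\left(1-\kappa e^{y}\right). \tag{1.2}
$$

The derivation in [1] multiplies the number of $N$-particle states by $q^N$. The resulting "number of microstates" is not an integer and can be far smaller than one. It therefore remained open whether a quantum system with this thermodynamics exists, and in what range.

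For constant $\kappa$, (1.1) is the statistics of Acharya and Narayana Swamy [4] and of Polychronakos [5], who gave the weights (2.1) below and asked for a physical realization. Its thermodynamics and condensation are treated in [6] – [8]. Bytsko [9] observed that its entropy becomes negative at high occupation for $\kappa=-1/2,-1/3,\dots$ and for $\kappa=0$.

As in chapter 8 of [1], we call a gas *ideal* if its bundles of states of equal energy are independent subsystems. Let $\nu$ be the positive solution of the first of the equations

$$
(1+\kappa\nu)\ln(1+\kappa\nu)=\kappa\nu\ln\nu,\qquad e^{-a}=\kappa+\frac1\nu , \tag{1.3}
$$

and let the second define the threshold $a>0$. Our main result is the following.

*There are ideal quantum gases with finite-dimensional state spaces and equally probable microstates whose distribution in the thermodynamic limit is*

$$
\bar n=\begin{cases}\dfrac1{e^{-y}-\kappa},& y\le a,\\[2mm] \nu,& y\ge a,\end{cases} \tag{1.4}
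$$

*for all $T>0$, all $\mu$ and all $0\le m_0<M_*$. No integer counting reproduces (1.2) beyond $y=a$. Every integer counting that reproduces it up to $y=a$ gives (1.4).*

Since $a>0$, the first branch covers the whole range $\mu<\varepsilon$ of [1, (6.17)]. In particular it covers photon and neutrino radiation at every temperature.

Freezing at the point of zero entropy is the mechanism of Derrida's random energy model [10], which we borrow here. A filled sea of bosons also occurs in Gentile statistics [11], [12], where the maximal occupation is postulated. For classical symbolic systems, Kucherenko and Quas [13] showed that convexity and nonnegative entropy are essentially the only constraints on a pressure function.

Chapters 2 – 4 prove existence, and chapter 5 proves optimality and uniqueness. Chapters 6 and 7 give the consequences. Chapter 8 drops the independence of the bundles. We use the following symbols.

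*General quantities:* $\beta=1/k_BT$, rest energy $\varepsilon_0=m_0c^2$, spin degeneracy $g_s$, particle density $\rho$, energy density $u$, and $y_+=\max(y,0)$. An index $0$ on a function of $\varepsilon$ denotes its value at $\varepsilon_0$. Formulas at $\kappa=0$ are understood as limits.

*Planck quantities:* $\delta=\varepsilon/E_*=1-q$, $V_*=2\pi^2(\hbar c/E_*)^3$, $u_*=E_*/V_*$.

## 2 The number of microstates

### 2.1 The weights and their entropy

Consider one bundle of $g\ge1$ one-particle states, with any $\kappa\in(-1,1)$. The total weight of its $N$-particle states is

$$
\Omega(N)=\frac1{N!}\prod_{j=0}^{N-1}(g+\kappa j)\quad\text{if } g+\kappa N\ge0,\qquad \Omega(N)=0\quad\text{otherwise}. \tag{2.1}
$$

With $G=g/q$, this is $\binom{G+N-1}{N}q^N$ for bosons and $\binom GN q^N$ for fermions. For integer $G$ it is the sum of the weights [1, (2.4)] at fixed $N$.

For $\kappa e^y<1$ we have

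$$
\sum_N\Omega(N)e^{Ny}\le e^{g\phi(y)} . \tag{2.2}
$$

For $\kappa\ge0$ the binomial series gives equality. For fermions put $z=qe^y$ and $M=\lfloor G\rfloor$. The right side minus the left side is the Taylor remainder of $(1+z)^G$,

$$
R=(M+1)\binom{G}{M+1}z^{M+1}\int_0^1(1-t)^M(1+tz)^{G-M-1}dt . \tag{2.3}
$$

Since $0\le\binom G{M+1}\le1$, we have $R\ge0$ for $z>0$. We also have $|R|\le|z|^{M+1}$ whenever $\operatorname{Re}z\ge0$.

The entropy per one-particle state is defined, for $n\ge0$ and $1+\kappa n\ge0$, by

$$
\sigma(n)=\int_0^n\ln\Big(\frac1t+\kappa\Big)dt=\frac{1+\kappa n}{\kappa}\ln(1+\kappa n)-n\ln n . \tag{2.4}
$$

It is strictly concave, and it is related to $\phi$ by

$$
\phi(y)=\max_n\,[\sigma(n)+ny],\qquad \sigma(n)=\inf_y\,[\phi(y)-ny]. \tag{2.5}
$$

The maximum is attained at $n=\phi'(y)$, which is (1.1). In particular $\sigma$ is largest at $n_1=1/(1-\kappa)$, where

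$$
\ln2\le\sigma(n_1)=\phi(0)=\int_0^1\frac{dt}{1-\kappa t}\le\max(1,n_1). \tag{2.6}
$$

We now replace Stirling's approximation by inequalities. Put $s(t)=g\sigma(t/g)$. Its derivative $s'(t)=\ln(g/t+\kappa)$ decreases and is at most $\ln[(g+1)/t]$ for $t\le1$. Hence

$$
s(1)\le1+\ln(g+1),\qquad s(t)-s(\lfloor t\rfloor)\le1+\ln(g+1). \tag{2.7}
$$

For $N\ge1$ with $g+\kappa N\ge0$, equation (2.1) gives

$$
\ln\Omega(N)=\ln\frac gN+\sum_{j=1}^{N-1}s'(j)\ge\ln\frac gN+s(N)-s(1).
$$

Together with (2.2), (2.5) and (2.7), this yields

$$
\frac{e^{s(N)}}{6N}\le\Omega(N)\le e^{s(N)} . \tag{2.8}
$$

### 2.2 The zero of the entropy

For $\kappa\ge0$ we have $\sigma(n)\to-\infty$ as $n\to\infty$. For $\kappa=-q$ we have $\sigma(1/q)=q^{-1}\ln q<0$. Also $\sigma(1)>0$. Thus $\sigma$ has exactly one positive zero $\nu$, and $\nu>\max(1,n_1)$.

With $a=-\sigma'(\nu)>0$ we obtain (1.3). From (2.5) and (2.6),

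$$
\phi'(a)=\nu,\qquad \phi(a)=\nu a\ge\ln2,\qquad \phi(y)>\nu y_+\quad(y<a). \tag{2.9}
$$

Because $\partial\sigma/\partial\kappa>0$ and $\sigma'(\nu)<0$, the function $\nu(\kappa)$ is analytic and increasing. In terms of $\xi=\kappa\nu$, the solution of (1.3) is

$$
\nu=(1+\xi)^{1+1/\xi},\qquad a=\frac{\ln(1+\xi)}{\xi}. \tag{2.10}
$$

At $\kappa=0$ this gives $\nu=e$ and $a=1$. For bosons $a<1$, and $a$ decreases with $\kappa$.

For bosons we also have $\nu\delta=\nu-\xi$. Inserting $\nu=(1+\xi)e^a$ and $\ln\nu=(1+\xi)a$, we find

$$
\nu\delta=1+\frac{e^a-1}{a}\ln\nu . \tag{2.11}
$$

Now $(e^a-1)/a\le e-1$ and $\ln(\nu\delta)\le\nu\delta/e$. It follows that

$$
\nu\le\frac e\delta\Big[1+(e-1)\ln\frac1\delta\Big]. \tag{2.12}
$$

This bound also holds for fermions, for which $\nu<e$.

### 2.3 Integer counts

A quantum bundle has a Hilbert space $\bigoplus_N\mathbb C^{d(N)}$, with integers $d(N)\ge0$. Its partition function is the ordinary trace $Z(y)=\sum_Nd(N)e^{Ny}$. We say that $d$ is a count of *tolerance* $K\ge2$ if $d(0)=1$ and

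$$
Z(y)\le Ke^{g\phi(y)}\quad\text{for all }y\le a, \tag{2.13}
$$

$$
d(N)\ge\tfrac12\Omega(N)\quad\text{whenever }\Omega(N)\ge K. \tag{2.14}
$$

Such a Hilbert space is finite-dimensional. Indeed, if $d(N)\ge1$, then $e^{Na}\le Z(a)\le Ke^{g\nu a}$. By (2.9) this means

$$
N\le\nu\,(g+\log_2K). \tag{2.15}
$$

We give two constructions.

*The rounded count.* Put

$$
d(N)=\lfloor\Omega(N)+\tfrac12\rfloor . \tag{2.16}
$$

Then $d\le2\Omega$, and by (2.2) the tolerance is $K=2$. For bosons $d(N)\le\binom{g+N-1}N$, so the Hilbert space can be taken as a subspace of the usual Fock space. At fixed $\varepsilon$, $g$ and $N$, the count is exactly the usual Bose or Fermi count once $E_*$ is large enough.

The ratio $\Omega(N+1)/\Omega(N)$ decreases with $N$. The allowed particle numbers therefore form an interval $0\le N\le N^{\max}$. Every energy level is thus reached from the vacuum by leaps of size $\varepsilon<E_*$.

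*The random count.* Here we take literally the idea of [1] that states exist only with a certain probability.

- For bosons, keep each Fock state $|r_1,\dots,r_g\rangle$ independently with probability $\prod_i\Omega_{g=1}(r_i)\le1$.
- For fermions, keep each $N$-particle state on $\lceil G\rceil$ modes independently with probability $\Omega(N)/\binom{\lceil G\rceil}N$. For integer $G$ this probability is $q^N$.

In both cases the number $d(N)$ of surviving states has mean $\Omega(N)$ and variance at most $\Omega(N)$. For bosons the mean follows by multiplying $g$ copies of the series (2.2).

By the inequalities of Markov and Chebyshev, the following three conditions hold together with probability at least $1-8g\nu/K$:

1. $d(N)\le\frac K2\Omega(N)$ for all $N\le g\nu$.
2. $Z(a)\le\frac K2e^{g\nu a}$.
3. Condition (2.14), which by (2.8) concerns only $0<N<g\nu$.

Let $y\le a$. By the first condition, the terms $N\le g\nu$ contribute at most $\frac K2e^{g\phi(y)}$ to $Z(y)$. By the second condition and (2.9), the remaining terms contribute at most $e^{g\nu(y-a)}Z(a)\le\frac K2e^{g\phi(y)}$. So the random count has tolerance $K$ with the stated probability.

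## 3 Entropy maximization

Restricting the maximum (2.5) to nonnegative entropy gives

$$
\psi(y)=\max_{0\le n\le\nu}[\sigma(n)+ny]=\begin{cases}\phi(y),&y\le a,\\ \nu y,&y\ge a.\end{cases} \tag{3.1}
$$

By (2.9), $\psi$ is continuously differentiable, and $\psi'$ is the function $\bar n$ of (1.4). We now compare $\ln Z$ with $g\psi$ for a count of tolerance $K$. Put $\Lambda=\ln(6Kg\nu)$.

*Upper bound.* Positive numbers satisfy $\sum_ix_i^r\le(\sum_ix_i)^r$ for $r\ge1$. Applied to the sum over the individual states, this gives

$$
\frac{\ln Z(y_2)}{y_2}\le\frac{\ln Z(y_1)}{y_1},\qquad 0<y_1\le y_2 . \tag{3.2}
$$

This holds for every integer count. It fails for the weights $\Omega$.

For $y\le a$, (2.13) gives $\ln Z\le g\psi+\ln K$. For $y>a$, (3.2) and (2.9) give

$$
\ln Z(y)\le\frac ya(g\nu a+\ln K)\le g\psi(y)+2\Lambda\nu y .
$$

*Lower bound.* If an integer $N\le g\nu$ has $s(N)\ge\Lambda$, then $\Omega(N)\ge K$ by (2.8). Then (2.14) gives

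$$
\ln Z(y)\ge\ln d(N)+Ny\ge s(N)-\Lambda+Ny . \tag{3.3}
$$

We also have $\ln Z\ge0$. Put $t=g\bar n(y)$, so that $g\psi=s(t)+ty$. The right sides of (2.7) are at most $\Lambda$.

First let $y\le0$, and take $N=\lfloor t\rfloor$. If $s(N)\ge\Lambda$, then (3.3) gives $\ln Z\ge g\psi-2\Lambda$. Otherwise $g\psi\le s(t)\le2\Lambda$, and the same inequality holds.

Now let $y>0$. Put $t_1=gn_1\le t$ and $\theta=2\Lambda/s(t_1)$. By (2.6), $\theta g\nu\le3\Lambda\nu$. If $\theta\ge1$, then

$$
g\psi\le s(t_1)+g\nu y\le2\Lambda+3\Lambda\nu y,
$$

and $\ln Z\ge0$ suffices. If $\theta<1$, put $t'=(1-\theta)t+\theta t_1$. Concavity and $0\le s(t)\le s(t_1)$ give $s(t')\ge\max(s(t),2\Lambda)$. For $N=\lfloor t'\rfloor$ we then have

$$
s(N)\ge\max(s(t)-\Lambda,\Lambda),\qquad t-N\le\theta g\nu+1\le4\Lambda\nu .
$$

Hence (3.3) gives $\ln Z\ge g\psi-2\Lambda-4\Lambda\nu y$. We have proved:

*For every count of tolerance $K$, every $g\ge1$, every $|\kappa|<1$ and every real $y$,*

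$$
|\ln Z(y)-g\psi(y)|\le2(1+2\nu y_+)\ln(6Kg\nu). \tag{3.4}
$$

## 4 Transition to thermodynamics

Take a periodic cube of volume $V=L^3$. The momenta are $\vec p=(h/L)\vec l$ with $\vec l\in\mathbb Z^3$, and $\varepsilon=\sqrt{\varepsilon_0^2+c^2p^2}$. We keep the states with $0<\varepsilon<E_*$. (For $m_0>0$, the cutoff $p<E_*/c$ of [1] would admit negative $q$.)

Since (3.4) holds for small bundles too, no coarse graining is needed. The bundle $k$ consists of the $g_k$ states with $|\vec l\,|^2=k$, including spin. The gas is defined by

$$
\mathcal H=\bigotimes_k\bigoplus_N\mathbb C^{d_k(N)},\qquad H=\sum_k\varepsilon_kN_k,\qquad N=\sum_kN_k . \tag{4.1}
$$

Put $\ell=LE_*/hc$. Then $k<\ell^2$ and $\delta_k\ge\sqrt k/\ell$. By (2.12), $\nu=O(\delta^{-3/2})$, and therefore

$$
\sum_k\nu_k=O(\ell^2),\qquad \sum_kg_k\nu_k=O(\ell^3). \tag{4.2}
$$

We admit any counts of tolerance $K\le\ell^5$. This includes the rounded count. By (4.2) it includes the random count with probability $1-O(\ell^{-2})$.

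Let $y(\varepsilon)$ be any continuous function on $[\varepsilon_0,E_*]$, and put $\mathcal Z[y]=\prod_kZ_k(y(\varepsilon_k))$. Summing (3.4) gives

$$
\ln\mathcal Z[y]=\sum_kg_k\psi_k(y(\varepsilon_k))+O(\ell^2\ln\ell). \tag{4.3}
$$

By (2.6), $0\le\psi\le\nu(1+y_+)$. After division by $V$, the sum is thus a Riemann sum over a ball in momentum space. Its integrand is continuous, apart from a possible integrable singularity of order at most $p^{-3/2}$. Consequently

$$
\lim_{V\to\infty}\frac{\ln\mathcal Z[y]}V=\int D\,\psi(y)\,d\varepsilon,\qquad D(\varepsilon)=\frac{g_s\,\varepsilon\sqrt{\varepsilon^2-\varepsilon_0^2}}{2\pi^2(\hbar c)^3}. \tag{4.4}
$$

Integrals without limits run from $\varepsilon_0$ to $E_*$.

Now take $y=\beta(\mu-\varepsilon)$. For continuous $f$ put $N_f=\sum_kf(\varepsilon_k)N_k$. By (4.4),

$$
\frac1V\ln\langle e^{tN_f}\rangle\to\int D\,[\psi(y+tf)-\psi(y)]\,d\varepsilon .
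$$

Since $0\le\psi'\le\nu$, the limit is differentiable at $t=0$, with derivative $\int Df\bar n\,d\varepsilon$. We apply Markov's inequality to $e^{tN_f}$ for small $t$ of either sign. For every $\zeta>0$ this gives a $\gamma>0$ such that, for large $V$,

$$
\operatorname{Prob}\Big(\Big|\frac{N_f}V-\int Df\bar n\,d\varepsilon\Big|>\zeta\Big)\le e^{-\gamma V}. \tag{4.5}
$$

The equations of state are therefore

$$
P=k_BT\int D\psi\,d\varepsilon,\qquad \rho=\int D\bar n\,d\varepsilon,\qquad u=\int D\varepsilon\bar n\,d\varepsilon . \tag{4.6}
$$

It remains to connect this with Boltzmann's principle. Consider the shell of basis states in which $N/V$ and $H/V$ differ from $\rho$ and $u$ by a relative amount at most $\eta$. Let $W$ be the number of these states.

By (4.5), the grand canonical probability of the shell tends to 1. Each state in it has probability

$$
\exp\{-V[\beta(P+u-\mu\rho)+O(\eta)+o(1)]\}.
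$$

Let $V\to\infty$ and then $\eta\to0$. Using $\psi-y\bar n=\sigma(\bar n)$, we obtain

$$
\frac{k_B\ln W}V\to\frac SV=k_B\int D\,\sigma(\bar n)\,d\varepsilon . \tag{4.7}
$$

The probabilities of two states in the shell differ by a factor of at most $e^{O(\eta)V}$. The fraction of shell states showing the deviation (4.5) is therefore at most $2e^{-(\gamma-O(\eta))V}$. This proves the existence part of the main result:

*The gas (4.1) has the equations of state (4.6) and the Boltzmann entropy (4.7). In a sufficiently thin shell, all but an exponentially small fraction of its equally probable microstates display the distribution (1.4), in the sense of (4.5).*

## 5 Fixing the distribution beyond the threshold

One might suspect that saturation is an artefact of our counts. We therefore take completely arbitrary integers $d_g(N)\ge0$ and put $\Psi_g=g^{-1}\ln Z$. We assume only that $\Psi_g(y)\to\phi(y)$ on some interval $b_1<y<b_2$ as $g\to\infty$.

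By (3.2), $\phi(y)/y$ cannot increase on the positive part of this interval. But (2.5) gives

$$
\frac{d}{dy}\,\frac{\phi(y)}y=-\frac{\sigma(\phi'(y))}{y^2}, \tag{5.1}
$$

and this is positive for $y>a$. Hence $b_2\le a$.

Suppose that $b_2=a$. Take $\max(b_1,0)<y_1<a\le y$. The convexity of $\Psi_g$ and (3.2) give

$$
\Psi_g(y_1)+\Psi_g'(y_1)(y-y_1)\le\Psi_g(y)\le\frac y{y_1}\Psi_g(y_1). \tag{5.2}
$$

When convex functions converge to a differentiable limit, their derivatives converge too. So we may let $g\to\infty$ and then $y_1\to a$. By (2.9), both outer members of (5.2) tend to $\nu y$. It follows that $\Psi_g\to\psi$ and $\langle N\rangle/g=\Psi_g'\to\bar n$ for all $y>b_1$. This completes the proof of the main result:

*No integer count reproduces $\phi$ on an interval reaching beyond $a$. Every integer count that reproduces $\phi$ on an interval ending at $a$ has the limiting occupation $\nu$ for all $y\ge a$.*

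Remark: One may add a bounded entropy $k_B\tau$ per one-particle state, attributed to the microstructure of spacetime. This replaces $\sigma$ by $\sigma+\tau$ in (5.1), so agreement must end where $\sigma=-\tau$. It cannot restore (1.1) everywhere. For bosons $\sigma$ is unbounded below, and for fermions its minimum $q^{-1}\ln q$ tends to $-\infty$ as $\varepsilon\to E_*$.

## 6 Special ideal quantum gases

### 6.1 Fermi statistics

Chapter 2.2 gives

$$
1<\nu<\min(e,1/q). \tag{6.1}
$$

The maximal occupation rises from the Pauli value $1$ at $\varepsilon\ll E_*$ to $e$ at $\varepsilon=E_*$. It replaces the value $1/q$ of [1, (7.26)], which diverges at the Planck energy.

### 6.2 Bose statistics

Here $\nu$ falls with increasing energy and reaches the same value $e$ at $\varepsilon=E_*$.

As $\delta\to0$, we have $\nu>1/\delta$ and hence $\xi\to\infty$. Then $a\ln\nu=(1+\xi)a^2\to0$, and (2.11) becomes $\nu\delta=1+\ln\nu+o(1)$. Therefore

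$$
\nu=\frac{E_*}{\varepsilon}\Big[\ln\frac{E_*}\varepsilon+\ln\ln\frac{E_*}\varepsilon+1+o(1)\Big]. \tag{6.2}
$$

The rounded count also accounts for the unequal Einstein coefficients $B_{21}=qB_{12}$ of [2]. Connect every $N$-particle state with every $(N+1)$-particle state at the rate $\Gamma(N+1)/d(N)$, equal in both directions. The total absorption rate from an $(N+1)$-particle state is then $\Gamma(N+1)$. The total emission rate from an $N$-particle state is

$$
\Gamma(N+1)\frac{d(N+1)}{d(N)}=\Gamma\,(g+qN)\big(1+O(e^{-\gamma g})\big) \tag{6.3}
$$

for $N/g\to n\in(0,\nu)$ and some $\gamma>0$, by (2.1) and (2.8). The reduced induced emission is thus compatible with microscopic reversibility.

### 6.3 Fluctuations

We use the rounded count, fix $\kappa$ and $y$, and let $g\to\infty$.

*Below the threshold.* Let $w$ lie in a small complex disc about $y<a$, and put $v=\operatorname{Re}w<a$. We have $|d-\Omega|\le\min(1,\Omega)$. Splitting the sum at $N=g\nu$ and using (2.2) at $a$, we get

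$$
\sum_N|d(N)-\Omega(N)|e^{Nv}\le(g\nu+1)e^{g\nu v_+}+e^{g\nu v}.
$$

By (2.9), this is exponentially smaller than $|e^{g\phi(w)}|$ if the disc is small enough. The same is true of the remainder (2.3), because $|z|<|1+z|$. Thus $Z(w)=e^{g\phi(w)}(1+O(e^{-\gamma g}))$ uniformly on the disc.

By Cauchy's formula, the $r$-th cumulant of $N$ is $g\phi^{(r)}(y)+O(e^{-\gamma g})$ for every $r$. In particular,

$$
\overline{(\Delta N)^2}=g\,\bar n(1+\kappa\bar n)+O(e^{-\gamma g}). \tag{6.4}
$$

This is the content of the fluctuation formulas [1, (6.27), (6.33)], now with an exponentially small error.

*Above the threshold.* By (2.8) and (2.15), $N^{\max}/g\to\nu$. The ratio

$$
\frac{\Omega(N-1)}{\Omega(N)}=\frac N{g+\kappa(N-1)}
$$

increases with $N$, and its value $r_g$ at $N^{\max}$ tends to $e^a$. For allowed $N$ we have $\Omega/2\le d\le2\Omega$. Hence

$$
\operatorname{Prob}(N=N^{\max}-j)\le4\,(r_ge^{-y})^j . \tag{6.5}
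$$

For $y>a$ the variance therefore stays bounded as $g\to\infty$. A saturated bundle has no extensive fluctuations, of either particle or wave type.

## 7 Properties of the saturated gases

### 7.1 Bounds on the densities

Inequality (2.15) holds in every state. By (4.2), the largest eigenvalue of $H/V$ is thus at most $\int D\varepsilon\nu\,d\varepsilon+o(1)$, and similarly for $N/V$. We insert $D\,d\varepsilon\le(g_s/V_*)\delta^2d\delta$ together with (2.12) or (6.1). In the thermodynamic limit this gives

$$
u\le\frac{e(e+2)}9\,g_su_*,\qquad \rho\le\frac{e(e+1)}4\,\frac{g_s}{V_*}\qquad\text{(bosons)}, \tag{7.1}
$$

$$
u\le\frac e4\,g_su_*,\qquad \rho\le\frac e3\,\frac{g_s}{V_*}\qquad\text{(fermions)}. \tag{7.2}
$$

In [1] a finite energy density was obtained for ultrarelativistic gases in equilibrium at $\mu=0$. The bounds (7.1) and (7.2) hold for every rest mass and every state. The weights $\Omega$ admit no such bound. For example, their Fermi energy density at $T=0$ is $\int_{\varepsilon_0}^\mu D\varepsilon q^{-1}d\varepsilon$, which diverges as $\mu\to E_*$.

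In the rest of this chapter, $m_0>0$.

### 7.2 The ground level of the Bose gas

The limit $N_0\le g_sM_*/m_0$ of [1, (7.21)] comes from setting $y=0$ at the ground level. However, (1.1) allows $y$ to rise to $-\ln q_0$, where the occupation diverges. Indeed $\Omega(N)>0$ for every $N$. At fixed $N$ and $V$, these weights therefore put all particles into the ground level as $T\to0$, however large $N$ is.

With integer counts a limit does exist, namely (2.15) with $g=g_s$. For the rounded count and $g_s=1$ we can be more precise. Here $\Omega(N)=\prod_{j=1}^N[1-\delta_0(j-1)/j]$, so that

$$
q_0^N\le\Omega(N)\le e^{-\delta_0(N-1-\ln N)} .
$$

The condition $\Omega(N)\ge1/2$ then gives

$$
N_0^{\max}=(\ln2+o(1))\,\frac{M_*}{m_0},\qquad m_0/M_*\to0 . \tag{7.3}
$$

The constant $\ln2$ depends on the rounding rule. The results that follow do not.

### 7.3 The saturation transition

A level is saturated when $\mu\ge\mu_s(\varepsilon)=\varepsilon+k_BT\,a(\varepsilon)$. For bosons $\mu_s'>0$ at all temperatures, since $a$ increases with $\varepsilon$. For fermions $\mu_s'>0$ at sufficiently low temperatures, since $a'$ is bounded on $[\varepsilon_0,E_*]$. In these cases saturation begins at

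$$
\mu_c=\varepsilon_0+k_BT\,a_0 , \tag{7.4}
$$

and above $\mu_c$ the saturated levels form a sea $\varepsilon_0\le\varepsilon\le\varepsilon_s$.

The pressure of [1] is $P_\phi=k_BT\int D\phi\,d\varepsilon$. It equals $P$ for $\mu\le\mu_c$, and it is analytic at $\mu_c$ because $\kappa e^a<1$. Near the threshold we have

$$
\phi-\psi=\tfrac12\nu(1+\kappa\nu)(y-a)_+^2+O\big((y-a)_+^3\big),\qquad y-a=\beta\,(\mu-\mu_s(\varepsilon)).
$$

Write $D\simeq A\sqrt{\varepsilon-\varepsilon_0}$ near $\varepsilon_0$, and use $\int_0^1\sqrt t\,(1-t)^2dt=16/105$. As $\mu\downarrow\mu_c$ we find

$$
P=P_\phi-\frac{8A\,\nu_0(1+\kappa_0\nu_0)}{105\,k_BT\,\mu_s'(\varepsilon_0)^{3/2}}\,(\mu-\mu_c)^{7/2}\,(1+o(1)). \tag{7.5}
$$

*Saturation is a continuous phase transition at positive temperature, for fermions as well as for bosons.*

To find the critical density, we substitute $\varepsilon=\varepsilon_0+k_BTt$ in (4.6) at $\mu=\mu_c$. Then $\bar n=O(e^{-t})$ uniformly, and dominated convergence gives

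$$
\lim_{T\to0}\rho_c\lambda^3=\frac{g_s}{\kappa_0}\operatorname{Li}_{3/2}(\kappa_0e^{a_0}),\qquad \lambda=\frac h{\sqrt{2\pi m_0k_BT}}, \tag{7.6}
$$

where $\operatorname{Li}$ is the polylogarithm. For $m_0\to M_*$ the right side tends to $e\,g_s$ for both statistics. The corresponding Bose threshold [1, (7.18)] diverges in this limit. Degeneration therefore survives near the Planck mass.

### 7.4 The limit of low temperatures

Fix $\varepsilon_0<\mu<E_*$. As $T\to0$, $\bar n$ tends to $\nu$ below $\mu$ and to $0$ above it. In (4.7) we substitute $\varepsilon=\mu-k_BTy$. The function $\sigma(\bar n)$ vanishes for $y\ge a$, and it is $O((1+|y|)e^y)$ uniformly in $|\kappa|\le q_0$. Dominated convergence and one partial integration give

$$
\lim_{T\to0}\frac{S}{Vk_B^2T}=D(\mu)\int_{-\infty}^a(\phi-y\phi')\,dy=D(\mu)\Big[\frac2\kappa\operatorname{Li}_2(\kappa e^a)-\nu a^2\Big]_{\varepsilon=\mu}. \tag{7.7}
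$$

The entropy vanishes linearly in $T$, so the third law holds. With (1.1) alone, the entropy density of the Fermi gas would tend to the negative value $k_B\int_{\varepsilon_0}^\mu Dq^{-1}\ln q\,d\varepsilon$.

### 7.5 Splitting of the Bose condensate

We finally relate the sea to Einstein's condensate. We fix $m_0$, $T$ and a density

$$
\rho>\rho_E=\int_{\varepsilon_0}^\infty\frac{D\,d\varepsilon}{e^{\beta(\varepsilon-\varepsilon_0)}-1},
$$

and let $E_*\to\infty$ in (4.6).

Consider a sea of width $\Delta=\varepsilon_s-\varepsilon_0=O(\nu_0^{-2/3})$ and momentum radius $p_s$. By (6.2), $\nu/\nu_0\to1$ uniformly in the sea. Its density is therefore $g_s\nu_0p_s^3(1+o(1))/6\pi^2\hbar^3$.

Let the index $s$ denote values at $\varepsilon_s$. Outside the sea we have $q\le q_s$, and $\mu=\varepsilon_s+k_BTa_s$. With (1.3) this gives

$$
\bar n\le\Big[q_s\big(e^{\beta(\varepsilon-\varepsilon_s)}-1\big)+\frac1{\nu_s}\Big]^{-1}. \tag{7.8}
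$$

The layer $\varepsilon_s<\varepsilon<\varepsilon_s+\Delta$ thus contributes a density $O(\sqrt\Delta\,\ln(1+\beta\Delta\nu_0))$, which tends to $0$. Beyond this layer, for large $E_*$, we have $\bar n\le2/(e^{\beta(\varepsilon-\varepsilon_0)/2}-1)$. This bound is integrable against $D$, and $\bar n$ converges pointwise to the Bose function. Hence the density outside the sea tends to $\rho_E$.

The total density is continuous and increasing in $\Delta$. The sea must therefore take up the excess $\rho-\rho_E$, and

$$
p_s=\hbar\Big(\frac{6\pi^2(\rho-\rho_E)}{g_s\nu_0}\Big)^{1/3}(1+o(1)). \tag{7.9}
$$

*For $m_0\ll M_*$ the condensed fraction has Einstein's value. The condensed particles are spread over all momenta $p\le p_s$, with a mean rest mass $\nu_0m_0\sim M_*\ln(M_*/m_0)$ per one-particle state.*

For hydrogen, $M_*/m_0=1.30\cdot10^{19}$, and (2.11) gives $\nu_0\approx6.4\cdot10^{20}$, or about 49 Planck masses. It was conjectured in [1] that a large condensate breaks into spatially separate pieces of Planck mass. Equation (7.9) establishes a splitting in momentum space, with an additional logarithmic factor.

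## 8 Thermodynamics with correlated bundles

The uniqueness in chapter 5 concerns independent bundles. We now ask how far the equation of state $P_\phi$ can hold for an arbitrary quantum system. Let $m_0>0$, and let $\kappa e^y<1$ on $[\varepsilon_0,E_*]$. The entropy density belonging to $P_\phi$ is

$$
s_\phi=\frac{\partial P_\phi}{\partial T}=k_B\int D\,\sigma(\phi'(y))\,d\varepsilon . \tag{8.1}
$$

The argument for (3.2) shows that $T\ln\operatorname{Tr}e^{-\beta(H-\mu N)}$ never decreases with $T$, whatever $H$ may be. So $P_\phi$ cannot be a limit of quantum pressures near a point with $s_\phi<0$.

Conversely, let the number of states with occupations $\{N_k\}$ be the integer nearest to $\prod_k\Omega_k(N_k)$. By (2.2), $\mathcal Z\le2\prod_ke^{g_k\phi_k}$.

For a lower bound take $N_k=\lfloor g_k\phi_k'\rfloor$. There are $O(\ell^2)$ bundles, so (2.7) and (2.8) give

$$
\sum_k\ln\Omega_k(N_k)\ge Vs_\phi/k_B-o(V).
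$$

If $s_\phi>0$, the product is large, and rounding changes it by a factor tending to 1. This single term then gives $\ln\mathcal Z\ge\beta P_\phi V-o(V)$. Hence:

*If correlations between bundles are allowed, one quantum system realizes $P_\phi$ throughout the region $s_\phi>0$. No quantum system realizes it near any point with $s_\phi<0$.*

Correlations can thus postpone the breakdown of the formulas of [1]. The position of the transition (7.4) and the splitting (7.9) are properties of the ideal gas. The breakdown in the cold Fermi gas, where $s_\phi<0$ by chapter 7.4, occurs in every quantum system.

## 9 Conclusions

The Planck-limited distributions of [1] follow from ordinary quantum statistics with equally probable microstates. The rounded count (2.16) reproduces the mean occupation and all cumulants of a large bundle with exponentially small error. A random selection of states gives the same equations of state.

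For an ideal gas, this foundation extends exactly to the zero $\nu$ of the entropy. Beyond that point the continuation is unique and consists in saturation. The same statements hold for the statistics of [4], [5] with any constant $\kappa\in(-1,1)$.

Saturation restores the third law and bounds the energy density in every state. It also replaces the Bose condensate by a sea of filled levels, which forms at a transition with pressure exponent $7/2$.

The function $q=1-\varepsilon/E_*$ remains an input, taken from [1], [2]. Our systems are specified by a Hilbert space and a Hamiltonian, and we have not derived them from a local theory of gravity.
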